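\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Sc}{Sc}

\begin{document}

\begin{center}
{\Large\textbf{An exact Brunn--Minkowski inequality for contingency tables\\[1mm] with large margins}}
\bigskip

Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Barvinok asked whether the number $T(R,C)$ of contingency tables satisfies $T(R,C)\geq\prod_k T(R^k,C^k)^{\alpha_k}$ whenever $(R,C)$ is a convex combination of margins $(R^k,C^k)$ with weights $\alpha_k$. This is known for collinear margins, and in general up to a correction factor. We prove the exact inequality, for any number of margins, as soon as every entry of $R$ and $C$ exceeds a constant depending only on the size of the table. Nothing is assumed about the ratios of these entries or about the $(R^k,C^k)$. We also prove the inequality at all large dilates of any vector for every unimodular partition function, and at the margins of all magic squares. The question remains open for general small margins.
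\end{abstract}

\section{Introduction}

A contingency table is an $m\times n$ matrix of nonnegative integers with prescribed row sums $R=(R_1,\ldots,R_m)$ and column sums $C=(C_1,\ldots,C_n)$. We write $T(R,C)$ for the number of tables and $N=\sum R_i=\sum C_j$ for their total. In statistics, these numbers underlie tests of independence \cite{DE}. In the theory of symmetric functions, they are scalar products of complete homogeneous functions \cite{EC2}:
\[
T(R,C)=\langle h_R,h_C\rangle .
\]
In convex geometry, they count the integer points of transportation polytopes. The volume of such a polytope is a log-concave function of $(R,C)$, by the Brunn--Minkowski inequality. Barvinok asked whether the count behaves in the same way.

\begin{question}[{Barvinok \cite[(2.3)]{Bar}}]\label{q:Bar}
Suppose that $(R,C)=\sum_k\alpha_k(R^k,C^k)$ is a convex combination, and that all these margins are integral. Is it true that
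\begin{equation}\label{eq:BM}
T(R,C)\ \geq\ \prod_k T(R^k,C^k)^{\alpha_k}\ ?
\end{equation}
\end{question}

Barvinok takes all the totals equal, which we will not need to do, and he also asks about weighted tables. He proved \eqref{eq:BM} up to a factor $(\kappa N/a)^{(a-1)/2}$, where $a=\min\{m,n\}$ and $\kappa$ is an absolute constant \cite[Corollary 2.2]{Bar}. This factor grows with the margins.

Leake and Mohammadi Yekta recently proved that $T$, and indeed every unimodular partition function, is log-concave along lines \cite[Theorem 1.4]{LY}. They leave general convex combinations open \cite[Question 1.6]{LY}. On a lattice these are different matters. For instance, the function on $\Z^2$ equal to $1$ at $(1,0)$, $(0,1)$ and $(-1,-1)$, to $\frac12$ at the origin, and to $0$ elsewhere is log-concave along every line, but violates the three-point inequality.

Here we answer Question~\ref{q:Bar} affirmatively for large margins. \emph{For every $m$ and $n$ there is a constant $K$ such that \eqref{eq:BM} holds for all convex combinations whose mean has $R_i\geq K$ and $C_j\geq K$ for all $i,j$} (Theorem~\ref{thm:main}). The margins may have arbitrarily different orders of magnitude.

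We first treat families of polytopes whose facets all survive rescaling. For these, the second differences of the lattice point count converge to the Hessian of the volume. As a consequence, the question of Leake and Mohammadi Yekta has a positive answer at all large dilates of any given vector (Theorem~\ref{thm:dilates}). A transportation polytope can also have facets which disappear in the limit, and the volume gives no information about them. We count the points which such a facet cuts off, and show that this count is sufficiently convex (Proposition~\ref{prop:corner}). The main theorem combines the two estimates. Finally, a separate short argument gives \eqref{eq:BM} at the margins of all magic squares, large or small (Theorem~\ref{thm:magic}).

This falls short of a complete answer to Question~\ref{q:Bar}. Apart from magic squares we say nothing about means with a small entry, and we do not treat weights. The constant $K$ comes from a compactness argument and is not explicit.

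\subsection{Partition functions and supporting forms}

Let $M$ be an integer matrix of full row rank whose kernel contains no nonzero nonnegative vector. Its \emph{partition function} $\phi_M(b)$ is the number of nonnegative integer solutions of $Mx=b$. The matrix is \emph{unimodular} if its maximal minors are $0$ or $\pm1$, and \emph{totally unimodular} if all its minors are. Contingency tables, integer flows in acyclic networks and the Kostant partition function of type $A$ all come from unimodular matrices. We use \cite{Sch} for standard facts about them.

\begin{definition}
A nonnegative function $f$ on a lattice is \emph{supported at $h$} if $f(h)>0$ and there is a real linear form $y$ such that $f(h+v)\leq f(h)e^{y(v)}$ for all lattice vectors $v$.
\end{definition}

If $f$ is supported at $h=\sum\alpha_kh^k$, then multiplying these bounds gives $f(h)\geq\prod f(h^k)^{\alpha_k}$. So our aim is to show that $T$ is supported at $(R,C)$.

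\subsection{Support numbers and volumes}

Let $(\ell_e)_{e\in E}$ be nonzero linear forms on $\R^d$ which positively span the dual space. For $h\in\R^E$ put
\[
P(h)=\{x\in\R^d:\ \ell_e(x)+h_e\geq0\text{ for all }e\in E\}.
\]
Adding a vector $(\ell_e(x))_{e\in E}$ to $h$ translates $P(h)$, and we call such vectors \emph{translations}. We need the following theorem, which does not require the polytope to be simple.

\begin{theorem}[{Izmestiev \cite[Theorems 2.4 and A.10]{Izm}}]
Let $d\geq2$. Suppose that $P(h)$ is $d$-dimensional and that its inequalities define distinct facets. Then $V=\vol P(\cdot)$ is twice continuously differentiable near $h$. Its Hessian $H$ at $h$ has exactly one positive eigenvalue, and the kernel of $H$ is the space of translations.
\end{theorem}

\begin{corollary}\label{cor:strict}
Under the same hypotheses, with $d\geq1$, the Hessian of $\log V$ at $h$ is negative semidefinite and its kernel is the space of translations.
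\end{corollary}

\begin{proof}
The case $d=1$ is clear. For $d\geq2$, homogeneity gives $H(h,\cdot)=(d-1)\nabla V$ and $H(h,h)=d(d-1)V>0$. Write a vector as $u+\tau h$ with $\nabla V\cdot u=0$. The Hessian of $\log V$ takes the value $H(u,u)/V-d\tau^2$ on it. Since $H(h,u)=0$, we have $H(u,u)\leq0$, with equality only if $u$ is a translation.
\end{proof}

\section{Polytopes whose facets survive rescaling}\label{sec:regular}

From now on the coefficient matrix of the forms $\ell_e$ is totally unimodular. For $h\in\Z^E$ we put $f(h)=|P(h)\cap\Z^d|$. This function is invariant under integer translations, so any supporting form vanishes on all translations.

We will study sequences of vectors $h\in\Z^E$, with the forms fixed and the index of the sequence suppressed. Statements are meant for all sufficiently late terms. The constants in $O(\cdot)$, $\lesssim$ and $\asymp$ are uniform along the sequence.

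Suppose that we are also given \emph{scales} $\sigma_1,\ldots,\sigma_d\to\infty$, whose order is fixed and whose ratios converge in $[0,\infty]$. Put
\[
\Pi=\sigma_1\cdots\sigma_d,\qquad s_e=\max\{\sigma_k:\ x_k\text{ occurs in }\ell_e\},\qquad \|v\|=\sum_e|v_e|/s_e .
\]
The rescaled form $\ell_e(\sigma_1\xi_1,\ldots,\sigma_d\xi_d)/s_e$ converges to a nonzero form $\hat\ell_e(\xi)$.

\begin{definition}
The sequence is \emph{convergent} if each $h_e/s_e$ has a finite limit $\hat h_e$ and the inequalities $\hat\ell_e+\hat h_e\geq0$ define a bounded $d$-dimensional polytope $\hat P$. It is \emph{regular} if, in addition, these inequalities define distinct facets of $\hat P$.
\end{definition}

For a convergent sequence, let $V(\hat u)$ be the volume of the polytope obtained by replacing $\hat h$ by $\hat h+\hat u$. The rescaled lattice has mesh tending to zero, so
\begin{equation}\label{eq:riemann}
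f(h+v)/\Pi\longrightarrow V(\hat u)\qquad\text{whenever }(v_e/s_e)_e\to\hat u .
\end{equation}
Choose $B\subset E$ such that $(\hat\ell_e)_{e\in B}$ is a basis. Then $(\ell_e)_{e\in B}$ has determinant $\pm1$. Hence every integer vector differs by an integer translation from a unique $v\in\Z^{E\setminus B}$, and it is enough to consider $f(h+v)$ for such $v$.

We write $\one_a$ for a unit vector and $\Delta_ag(v)=g(v+\one_a)-g(v)$. The next lemma is a Taylor formula which remains useful at the unit steps of the lattice.

\begin{lemma}\label{lem:taylor}
Let $\eta>0$ and $s_a\geq2/\eta$ for all $a$. Suppose that $|\Delta_a\Delta_bg(v)|\leq\varepsilon/(s_as_b)$ for all $a,b$ and all integer $v$ with $\|v\|\leq2\eta$. Put $\lambda(v)=\frac12\sum_av_a\bigl(g(\one_a)-g(-\one_a)\bigr)$. Then
\[
|g(v)-g(0)-\lambda(v)|\leq2\varepsilon\|v\|^2\qquad\text{for }\|v\|\leq\eta .
\]
\end{lemma}

\begin{proof}
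Let $G=g-g(0)-\lambda$. Then $G(0)=0$ and $|G(\pm\one_a)|\leq\varepsilon/(2s_a^2)$. Follow a monotone lattice path from $0$ to $v$. By telescoping, the increment of $G$ along a step $\pm\one_a$ differs from $G(\pm\one_a)$ by at most $\varepsilon\|v\|/s_a$. There are $|v_a|\leq v_a^2$ such steps. Summing gives the bound.
\end{proof}

\begin{proposition}\label{prop:local}
For a regular sequence there are a constant $\eta>0$ and linear forms $y$, with $|y(v)|\lesssim\|v\|$, such that
\[
\log f(h)+y(v)-\log f(h+v)\ \asymp\ \|v\|^2
\]
for all $v\in\Z^{E\setminus B}$ with $\|v\|\leq\eta$.
\end{proposition}

\begin{proof}
We claim that there is a symmetric matrix $H$ such that
\begin{equation}\label{eq:second}
s_es_{e'}\,\Delta_e\Delta_{e'}f(h+v)/\Pi\longrightarrow H_{ee'}\qquad\text{whenever }v\in\Z^E\text{ and }\|v\|\to0,
\end{equation}
also along subsequences.

Let $e\neq e'$. Then $\Delta_e\Delta_{e'}f(h+v)$ counts the integer points $x$ with
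\[
\ell_e(x)+h_e+v_e=\ell_{e'}(x)+h_{e'}+v_{e'}=-1
\]
which satisfy all the other inequalities. After rescaling, these points lie in a bounded region. If $\hat\ell_e$ and $\hat\ell_{e'}$ are proportional, the two facets of $\hat P$ lie in disjoint hyperplanes, and the count is eventually zero.

Otherwise $\hat\ell_e,\hat\ell_{e'}$ have a nonzero minor in some coordinates $k,k'$. The corresponding minor of $\ell_e,\ell_{e'}$ is $\pm1$. It follows that $\sigma_k\sigma_{k'}/(s_es_{e'})$ has a positive finite limit, and that the two equations express $x_k,x_{k'}$ as integer affine functions of the other $d-2$ coordinates. Let $F$ be the intersection of the two facets of $\hat P$. The count divided by $\Pi/(\sigma_k\sigma_{k'})$ tends to the $(d-2)$-volume of the projection of $F$ to those coordinates. Indeed, the upper bound is clear. If $\dim F=d-2$, then $F$ lies in exactly two facets, so all other inequalities are strict on its relative interior, and this gives the lower bound.

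Now let $e=e'$. Choose $k$ such that $x_k$ occurs in $\ell_e$ and $\sigma_k=s_e$. Let $x=\pm\one_k$ be such that $\ell_e(x)=-1$. The function $\Delta_ef$ is translation invariant, so a step $\one_e$ has the same effect on it as the step $\sum_{a\neq e}\ell_a(x)\one_a$. Hence
\[
\Delta_e^2f(h+v)=\sum_{a\neq e}\ell_a(x)\,\Delta_e\Delta_af(h+v+w_a)
\]
for some bounded vectors $w_a$. If $\ell_a(x)\neq0$, then $s_a\geq s_e$, so $s_e/s_a$ has a finite limit. This proves \eqref{eq:second}.

It follows that for each $\varepsilon>0$ there is an $\eta>0$ such that the two sides of \eqref{eq:second} eventually differ by at most $\varepsilon$, for all $\|v\|\leq2\eta$. Write $u=(v_e/s_e)_e$ and apply Lemma~\ref{lem:taylor} to $f(h+v)/\Pi-\frac12H(u,u)$. We obtain
\begin{equation}\label{eq:expansion}
\Bigl|\frac{f(h+v)-f(h)}{\Pi}-\lambda(u)-\tfrac12H(u,u)\Bigr|\leq2\varepsilon\|v\|^2\qquad(\|v\|\leq\eta),
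\end{equation}
where the linear form $\lambda$ does not depend on $\varepsilon$. Taking $v=\lfloor\eta s_e\rfloor\one_e$ shows that $\lambda$ stays bounded. Now pass to the limit in \eqref{eq:expansion}, using \eqref{eq:riemann}. By uniqueness of Taylor expansions, $\lambda$ converges to the gradient of $V$ at $0$ and $H$ is the Hessian of $V$ at $0$, both taken on $\R^{E\setminus B}$.

Put $y(v)=\Pi\lambda(u)/f(h)$. Taking logarithms in \eqref{eq:expansion} gives
\[
\log f(h+v)-\log f(h)=y(v)+\tfrac12Q(u)+O\bigl((\varepsilon+\eta+o(1))\|v\|^2\bigr),
\]
where $Q$ is the Hessian of $\log V$ at $0$. The space $\R^{E\setminus B}$ is complementary to the translations of $\hat P$, so $Q$ is negative definite on it by Corollary~\ref{cor:strict}. It remains to fix $\varepsilon$ and $\eta$ small enough.
\end{proof}

Far from $h$, the ordinary Brunn--Minkowski inequality takes over.

\begin{lemma}\label{lem:global}
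Consider a convergent sequence. Let $\mathcal K\subset\R^{E\setminus B}$ be a convex set containing $0$, each point of which is at uniformly bounded distance from an integer point of $\mathcal K$. Let $y$ be linear with $|y(v)|\lesssim\|v\|$. Suppose that there are constants $\eta,\kappa>0$ such that, for integer $v\in\mathcal K$,
\[
f(h+v)\leq f(h)e^{y(v)}\ \text{ if }\|v\|\leq\eta,\qquad f(h+v)\leq f(h)e^{y(v)-\kappa}\ \text{ if }\eta/2\leq\|v\|\leq\eta .
\]
Then $f(h+v)\leq f(h)e^{y(v)}$ for all integer $v\in\mathcal K$.
\end{lemma}

\begin{proof}
For real $v$, let $U(v)$ be the volume of the polytope obtained from $P(h+v)$ by increasing every support number by $d$. This polytope contains the unit cubes centred at the integer points of $P(h+v)$, so $f(h+v)\leq U(v)$ for integer $v$. The function $U$ is log-concave, by the Brunn--Minkowski inequality.

If $\|v\|$ is bounded and $v'$ is an integer point at bounded distance from $v$, then $U(v)-f(h+v')=o(\Pi)$ uniformly, as in \eqref{eq:riemann}. Also $f(h)\asymp\Pi$. Therefore $U(0)/f(h)\to1$, and $U(v)\leq U(0)e^{y(v)-\kappa/2}$ for all real $v\in\mathcal K$ with $\|v\|=3\eta/4$. An integer point of $\mathcal K$ of norm larger than $\eta$ has the form $\tau v$, with $v$ as above and $\tau>1$. Log-concavity gives
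\[
f(h+\tau v)\leq U(\tau v)\leq U(0)e^{y(\tau v)-\tau\kappa/2}\leq f(h)e^{y(\tau v)}.\qedhere
\]
\end{proof}

Proposition~\ref{prop:local} and Lemma~\ref{lem:global}, with $\mathcal K=\R^{E\setminus B}$, have the following consequence.

\begin{corollary}\label{cor:regular}
Along a regular sequence, $f$ is eventually supported at $h$.
\end{corollary}

\begin{theorem}\label{thm:dilates}
Let $M$ be unimodular and let $\phi_M(b)>0$. There is a $t_0$ such that
\[
\phi_M(tb)\geq\prod_k\phi_M(b^k)^{\alpha_k}
\]
for every integer $t\geq t_0$ and every expression $tb=\sum\alpha_kb^k$ as a convex combination of integer vectors.
\end{theorem}

\begin{proof}
After multiplying by the inverse of a basis of columns, we may assume that $M$ is totally unimodular. We may also assume that $\alpha_k>0$ and $\phi_M(b^k)>0$ for all $k$.

If $x^k\geq0$ solves $Mx^k=b^k$, then $\sum\alpha_kx^k$ is a nonnegative solution for $tb$. So a coordinate which vanishes on all nonnegative real solutions for $b$ also vanishes on all those for $b^k$. Delete the corresponding columns. By pivoting, identify the integer kernel of the remaining matrix with $\Z^d$ so that the remaining coordinates become a totally unimodular system of forms. If $d=0$, all the counts equal $1$.

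Let $d\geq1$ and let $p$ be an integer solution for $b$. The polytope $P(p)$ is $d$-dimensional. Keep one inequality for each of its facets, and let $f$ be the resulting counting function. The sequence $h=tp$, with all scales equal to $t$, is regular. So $f$ is supported at $tp$ for large $t$. We have $f(tp)=\phi_M(tb)$, and $f(x^k)\geq\phi_M(b^k)$ for any integer solution $x^k$ for $b^k$. Finally $\sum\alpha_kx^k-tp$ is a translation, so the supporting form vanishes on it.
\end{proof}

\section{The number of points in a corner}\label{sec:corner}

In this section we study the count which will appear when an inequality cuts only a small piece off a transportation polytope.

Take $\gamma\geq1$ \emph{big} variables and a finite, possibly empty, set of \emph{small} variables. The small variables are grouped in subsets called \emph{lines}. We assume that
\begin{itemize}
\item each small variable is in one or two lines;
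\item two lines share at most one variable;
\item each line has a designated \emph{private} variable, which is in no other line.
\end{itemize}
Each line $a$ has an integer \emph{cap} $z_a$, and $Z=\sum z_a$. Let $W(k,z)$ be the number of assignments of nonnegative integers to all the variables such that the sum on each line $a$ is at most $z_a$ and the total is at most $k-1$. In this section the caps are sufficiently large, and all constants depend only on the number of variables.

Let $F(k)$ count the assignments to the small variables alone which respect the caps and have total at most $k$. Let $A_j(k)$ count the assignments to the small variables and $j$ big variables which respect the caps and have total exactly $k$. Then $W(k,z)=A_{\gamma+1}(k-1)$. The first difference $W(k+1,z)-W(k,z)$ is $A_\gamma(k)$, and the second difference centred at $k$ is $A_{\gamma-1}(k)$. In particular $W(k,z)$ is convex in $k$.

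For a small variable $\alpha$, let $\sigma_\alpha$ be the least cap of a line containing it. Comparing with boxes gives
\begin{equation}\label{eq:box}
F(k)\leq F(Z)\asymp\prod_\alpha\sigma_\alpha ,
\end{equation}
with $F(k)=F(Z)$ for $k\geq Z$.

\begin{lemma}\label{lem:sizes}
For $k\geq0$ we have $F(k)\lesssim F(\lfloor k/2\rfloor)$, and $A_j(k)\asymp(k+1)^{j-1}F(k)$ for $j\geq1$. If $k\leq\frac35Z$, then $A_0(k)\gtrsim F(k)/(k+1)$.
\end{lemma}

\begin{proof}
Halving all the values and rounding down proves the first bound. For the second, note that $A_j(k)$ is the sum of $\binom{k-|x|+j-1}{j-1}$ over the assignments $x$ counted by $F(k)$, where $|x|$ is the total. For the lower bound keep only those with $|x|\leq k/2$.

For the third bound we may assume that there is a line. Let $*$ be a line with the largest cap. If $k\leq z_*$, raise its private variable until the total is $k$. This map is at most $(k+1)$-to-one, which gives the bound.

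Let $z_*<k\leq\frac35Z$. Give the private variable of each line $a\neq*$ the value $\lfloor kz_a/Z\rfloor$, and give the other variables the value $0$. Then add an arbitrary integer in $[0,\varepsilon\sigma_\alpha]$ to each small variable $\alpha$ other than the private variable of $*$. Choose that last variable so that the total is $k$. Its value is $kz_*/Z+O(1+\varepsilon z_*)$, and $z_*\lesssim kz_*/Z\leq\frac35z_*$. So for a small constant $\varepsilon$ the value is nonnegative and all caps are respected. This gives $A_0(k)\gtrsim z_*^{-1}\prod\sigma_\alpha\gtrsim F(k)/k$.
\end{proof}

\begin{proposition}\label{prop:corner}
Let $\delta\geq1$ be an integer, with $\delta\leq Z/2$ if $\gamma=1$. Put
\[
W=W(\delta,z),\qquad g=\tfrac12\bigl(W(\delta+1,z)-W(\delta-1,z)\bigr),
\]
\[
D(k)=W(k,z)-W,\qquad \beta(k)=D(k)-g\,(k-\delta).
\]
Let $k\geq0$, and let $z'$ be caps for which $t=\sum_a|z_a'-z_a|/z_a$ is below a small constant. Then
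\begin{enumerate}
\item[(a)] $\beta(k)\gtrsim\min\{|D(k)|,\ D(k)^2/W\}$;
\item[(b)] $W(k,z')-W(\delta,z')=(1+O(t))\,D(k)$;
\item[(c)] $W(\delta,z')=W+\lambda(z'-z)+O(t^2W)$, where $\lambda$ is a linear form and $|\lambda(z'-z)|\lesssim tW$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) By Lemma~\ref{lem:sizes} we have $W\asymp\delta^\gamma F(\delta)$, and
\[
A_\gamma(j)\lesssim W/\delta\quad(j\leq2\delta),\qquad A_{\gamma-1}(j)\gtrsim W/\delta^2\quad(|j-\delta|\leq\delta/5).
\]
The hypothesis $\delta\leq Z/2$ is used for the last bound when $\gamma=1$. Let $r_0=\lfloor\delta/5\rfloor+1\leq\delta$. For $k=\delta\pm r$ with $1\leq r\leq r_0$,
\[
\beta(k)=\frac r2A_{\gamma-1}(\delta)+\sum_{j=1}^{r-1}(r-j)A_{\gamma-1}(\delta\pm j)\gtrsim\frac{r^2W}{\delta^2},\qquad |D(k)|\lesssim\frac{rW}{\delta}.
\]
Hence $\beta(k)\gtrsim D(k)^2/W$ in this range, and $\beta(k)\gtrsim|D(k)|$ when $r=r_0$. By convexity, $\beta(k)/|D(k)|$ does not decrease as $k$ moves away from $\delta$ in either direction. This proves (a).

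(b) Eliminating one big variable shows that $A_\gamma(j)$ counts a set $\Omega$ of assignments which is closed under lowering variables. Consider an element of $\Omega$ whose sum on line $a$ equals the cap. Some variable on that line has value $\gtrsim z_a$, and we may lower it by any $r\in[0,\varepsilon z_a]$. The result determines $r$, and it determines the original element up to a bounded number of choices. So there are $O(|\Omega|/z_a)$ such elements. Therefore a unit change of the cap multiplies $A_\gamma(j)$ by $1+O(1/z_a)$, and passing from $z$ to $z'$ multiplies it by $1+O(t)$. Summing over $j$ between $k$ and $\delta$ proves (b). Summing over $j<\delta$ shows in the same way that $W(\delta,z')\asymp W$ and $\Delta_aW(\delta,z')\lesssim W/z_a$, where $\Delta_a$ now acts on the caps.

(c) By Lemma~\ref{lem:taylor} it is enough to prove $|\Delta_a\Delta_bW(\delta,z')|\lesssim W/(z_az_b)$. We bound each second difference by the sizes of certain sets of assignments. For each element of such a set we then give a family of moves, indexed by integers $r\in[0,\varepsilon z_a]$ and $r'\in[0,\varepsilon z_b]$. The result of a move will determine $r$ and $r'$, and so will determine the element up to a bounded number of choices. It will also be counted by $W(\delta,z'')\asymp W$, where $z''$ is $z'$ with all caps increased by $2$. This gives the required bound.

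If $a\neq b$, the second difference counts the assignments whose sums on $a$ and $b$ are $z_a'+1$ and $z_b'+1$. Choose a variable $\alpha$ on $a$ of value $\gtrsim z_a$, and a variable $\alpha'$ on $b$ of value $\gtrsim z_b$. If $\alpha\neq\alpha'$, lower them by $r$ and $r'$. If $\alpha=\alpha'$, lower it by $r+r'$ and raise the private variable of $a$ by $r$. In both cases the two new line sums determine $r$ and $r'$.

If $a=b$, the second difference is the number of assignments with sum $z_a'+2$ on $a$ minus the number with sum $z_a'+1$. Raising the private variable by one matches these two sets, with two kinds of exceptions. The first kind has sum $z_a'+1$ on $a$ and total $\delta-1$. There we lower a variable of value $\gtrsim z_a$ on $a$ by $r+r'$, and raise a big variable by $r'$. The second kind has sum $z_a'+2$ on $a$ and private variable $0$. There we lower a variable of value $\gtrsim z_a$ on $a$ by $r+r'$, and raise the private variable by $r'$. The line sum, together with the total in the first case and the private variable in the second, determines $r$ and $r'$.
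\end{proof}

\section{Log-concavity at large margins}

\begin{theorem}\label{thm:main}
For every $m$ and $n$ there is a constant $K$ such that $T$ is supported at $(R,C)$ whenever all $R_i$ and $C_j$ are at least $K$. In particular, \eqref{eq:BM} holds for every convex combination of integer margins with mean $(R,C)$.
\end{theorem}

The cases $m=1$ and $n=1$ are trivial, so let $m,n\geq2$. It is enough to show that any sequence of margins whose least entry tends to infinity has a subsequence along which $T$ is supported. We pass to subsequences freely. We may assume that $R_1\geq R_2\geq\cdots$ and $C_1\geq C_2\geq\cdots$, that the order of all the margins is fixed, and that their ratios converge in $[0,\infty]$.

Put $S=\min\{R_2,C_2\}$. A row or column is \emph{small} if its margin is $o(S)$, and \emph{big} otherwise. The first two rows and the first two columns are big. A cell is big if its row and its column are both big, and small otherwise. Let
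\[
\gamma=(\#\text{big rows}-1)(\#\text{big columns}-1)\geq1 .
\]
Let $z$ be the list of small margins and $Z=o(S)$ their sum.

We parametrize matrices with zero margins by their entries $x_{ij}$ with $i,j\geq2$, and we let $\ell_e(x)$ be the entry in cell $e$. Thus
\[
\ell_{ij}=x_{ij},\qquad \ell_{i1}=-\sum_jx_{ij},\qquad \ell_{1j}=-\sum_ix_{ij},\qquad \ell_{11}=\sum_{i,j}x_{ij}\qquad(i,j\geq2).
\]
These forms are totally unimodular. Let $h$ be the integer matrix with margins $(R,C)$ which vanishes for $i,j\geq2$. The tables are the nonnegative matrices $X=h+\ell(x)$. Take the scales $\sigma_{ij}=\min\{R_i,C_j\}$. Then $s_e\asymp S$ for a big cell, and $s_e=\min\{R_i,C_j\}$ for a small cell $e=(i,j)$.

Two cells are \emph{opposite} if they lie in different rows and in different columns. For a big cell $e=(p,q)$ put $\delta_e=N-R_p-C_q$. Every matrix $X$ with margins $(R,C)$ satisfies
\begin{equation}\label{eq:opposite}
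X_e=\sum_{a\text{ opposite to }e}X_a-\delta_e .
\end{equation}
So the inequality $X_e\geq0$ follows from those of the opposite cells if $\delta_e\leq0$. If $\delta_e\geq0$, there is a nonnegative real matrix with these margins and $X_e=0$. For opposite big cells $e=(p,q)$ and $e'=(p',q')$ we have
\begin{equation}\label{eq:pair}
\delta_e+\delta_{e'}=\sum_{i\neq p,p'}R_i+\sum_{j\neq q,q'}C_j .
\end{equation}

\begin{definition}
Assume that each $\delta_e/S$ converges in $[-\infty,\infty]$. If $\gamma\geq2$, a big cell is \emph{weak} when this limit is at most $0$. If $\gamma=1$, the four big cells form two opposite pairs, and in each pair we declare the cell with the smaller $\delta_e$ to be weak, breaking ties arbitrarily. Let $E_0$ be the set of all cells which are not weak, and let $E_1$ be the set of weak cells with $\delta_e\geq1$. We may assume that both sets are fixed.
\end{definition}

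The right side of \eqref{eq:pair} is $\gtrsim S$ if $\gamma\geq2$, and equals $Z$ if $\gamma=1$. Hence:
\begin{itemize}
\item all cells opposite to a weak cell are in $E_0$;
\item $\delta_e\geq0$ for the big cells of $E_0$;
\item $\delta_e=o(S)$ for $e\in E_1$, and $\delta_e\leq Z/2$ for $e\in E_1$ if $\gamma=1$.
\end{itemize}

\begin{lemma}\label{lem:isregular}
After passing to a subsequence, the system of inequalities indexed by $E_0$ is regular, and the system indexed by $E_0\cup E_1$ is convergent.
\end{lemma}

\begin{proof}
Every nonnegative real matrix with margins $(R,C)$ has $0\leq x_{ij}\leq\sigma_{ij}$. For a big cell $e\in E_0\cup E_1$ some such matrix has $X_e=0$, so $h_e=O(s_e)$. The same bound is clear for small cells. So we may assume that all these $h_e/s_e$ converge.

In the limit, the inequalities of the big cells involve only the big variables, and those of the small cells involve only the small variables. Thus the limit polyhedron for $E_0$ is a product of two factors.

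The small factor is given by $\xi_\alpha\geq0$ and by one inequality $\sum a_\alpha\xi_\alpha\leq1$, with $a_\alpha\geq0$, for each small row or column. Each variable has coefficient $1$ in one of these inequalities, so the factor is bounded. In the inequality of a small row $i$, the variable $\xi_{i2}$ has coefficient $1$, and it occurs in no other such inequality. The same is true of $\xi_{2j}$ for a small column $j$. Hence the factor is full-dimensional and its inequalities define distinct facets.

Now consider the big factor. By \eqref{eq:opposite}, a recession direction is nonnegative on the weak cells as well as on the other big cells. It has zero margins in the big block, so it vanishes. Thus the factor is bounded. Place $\varepsilon S$ in every big cell, for a small constant $\varepsilon$, and complete this to a nonnegative real matrix with margins $(R,C)$. In the limit we obtain an interior point.

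If $\gamma=1$, the big factor is therefore a segment defined by two inequalities, and we are done. If $\gamma\geq2$ and $e\in E_0$ is big, then $\delta_e\gtrsim S$. Place $\varepsilon S$ in every big cell except $e$. This lowers $\delta_e$ by $\gamma\varepsilon S$, so we can complete the matrix with $X_e=0$. In the limit we obtain a point of the big factor at which only the inequality of $e$ is tight. So the inequalities define distinct facets.

Finally, by \eqref{eq:opposite} and $\delta_e=o(S)$, the inequalities of $E_1$ do not change the limit polytope.
\end{proof}

Let $f_0$ and $f$ be the counting functions of the systems $E_0$ and $E_0\cup E_1$. The remaining cells have $\delta_e\leq0$, so $f(h)=T(R,C)$. At any other margins, $f$ is an upper bound for $T$. It is therefore enough to show that $f$ is supported at $h$.

Choose $B\subset E_0$ as in Section~\ref{sec:regular}, and let $v\in\Z^{(E_0\cup E_1)\setminus B}$, extended by zero to the other cells. Let $\rho$ be the norm of the restriction of $v$ to $E_0$. Denote by $z'$ and $\delta_e'$ the values of $z$ and $\delta_e$ for the margins of $h+v$. For $e\in E_1$,
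\[
\delta_e'-\delta_e=\sum_{a\text{ opposite to }e}v_a-v_e ,
\]
and the sum involves only cells of $E_0$. Hence
\begin{equation}\label{eq:norms}
\sum_a\frac{|z_a'-z_a|}{z_a}\lesssim\rho,\qquad \|v\|\asymp\rho+\sum_{e\in E_1}\frac{|\delta_e'-\delta_e|}{S}.
\end{equation}
The big margins change by $O(S\|v\|)$.

For $e\in E_1$, take the cells opposite to $e$ as variables, and take the small rows and columns as lines. This is the setting of Section~\ref{sec:corner}, with $\gamma$ big variables. Each small row has a private variable in a big column, and each small column has one in a big row. Let $W_e(k,z)$ be the resulting count. The product in \eqref{eq:box} is $\asymp\Pi/S^\gamma$.

\begin{lemma}\label{lem:subtract}
If $\|v\|$ is below a small constant, then
\[
f(h+v)=f_0(h+v)-\sum_{e\in E_1}W_e(\delta_e',z').
\]
\end{lemma}

\begin{proof}
Let $e\in E_1$. A matrix $X$ with the margins of $h+v$ is determined by its entries opposite to $e$. Suppose that it satisfies the inequalities of $E_0$ and that $X_e<0$. Then these entries are nonnegative and respect the caps $z'$, and by \eqref{eq:opposite} their total is at most $\delta_e'-1$. So they are counted by $W_e(\delta_e',z')$.

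Conversely, such entries give a matrix with $X_e<0$ which is nonnegative on all small cells and on all cells opposite to $e$. Any other big cell in the row or column of $e$ has entry at least a big margin minus $\delta_e'$. This is positive, because the big margins are $\gtrsim S$ and $\delta_e'\leq O(S\|v\|)+o(S)$. So the matrix violates the inequality of $e$ and no other. The sets being subtracted are therefore disjoint and have the stated sizes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mathcal K$ be the convex set defined by $\delta_e'\geq0$ for all $e\in E_1$. It contains $0$. Any of its points can be moved to an integer point of $\mathcal K$ by rounding and then lowering the coordinates in $E_1$ by bounded amounts. Let $v\in\mathcal K$ be an integer point with $\|v\|\leq\eta$, where $\eta$ is a small constant.

Proposition~\ref{prop:local} gives a form $y_0$, depending only on the coordinates in $E_0$, and a constant $c>0$ such that
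\begin{equation}\label{eq:f0}
\log\frac{f_0(h+v)}{f_0(h)}\leq y_0(v)-c\rho^2,\qquad \frac{f_0(h)}{f_0(h+v)}=1-y_0(v)+O(\rho^2),\qquad |y_0(v)|\lesssim\rho .
\end{equation}

Fix $e\in E_1$. We use the notation of Proposition~\ref{prop:corner} for $W_e$, with $\delta=\delta_e$, $D=D(\delta_e')$ and $\beta_e=\beta(\delta_e')$. Since $\delta_e=o(S)$, Lemma~\ref{lem:sizes} and \eqref{eq:box} give
\[
W=o(\Pi),\qquad 0<g\lesssim\Pi/S .
\]
Put $\theta_e(v)=W_e(\delta_e',z')/f_0(h+v)$. By parts (b) and (c) of the proposition, together with \eqref{eq:norms} and \eqref{eq:f0},
\[
f_0(h)\,\theta_e(v)=W+\bigl[\lambda(z'-z)-Wy_0(v)+g\,(\delta_e'-\delta_e)\bigr]+\beta_e+O(\rho|D|+\rho^2W).
\]
Part (a) absorbs the first error term. If $|D|\geq W$, then $\beta_e\gtrsim|D|$, so that term is at most $\beta_e/2$ for small $\eta$. If $|D|<W$, then $\beta_e\gtrsim D^2/W$, so that term is at most $\beta_e/2+O(\rho^2W)$ by the inequality of arithmetic and geometric means. Since $f_0(h)\asymp\Pi$, we conclude that
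\[
\theta_e(v)\geq\theta_e(0)+\mu_e(v)+\frac{\beta_e}{2f_0(h)}-o(1)\rho^2 ,
\]
where $\mu_e$ is the bracket above divided by $f_0(h)$. The form $\mu_e$ satisfies $|\mu_e(v)|\lesssim\|v\|$. Its coefficient on $v_e$ is negative, and it involves no other coordinate in $E_1$.

Let $\theta(v)=\sum_e\theta_e(v)$, so that $\theta(0)\to0$. By Lemma~\ref{lem:subtract}, $f(h+v)=f_0(h+v)(1-\theta(v))$. We bound $\log(1-\theta)$ by its tangent at $\theta(0)$ and use \eqref{eq:f0}. With $y=y_0-\sum_e\mu_e/(1-\theta(0))$, this gives
\begin{equation}\label{eq:final}
\log\frac{f(h+v)}{f(h)}\leq y(v)-\frac c2\rho^2-\sum_{e\in E_1}\frac{\beta_e}{2f_0(h)} .
\end{equation}

Suppose that $\|v\|\geq\eta/2$. By \eqref{eq:norms}, either $\rho\gtrsim\eta$ or $|\delta_e'-\delta_e|\gtrsim\eta S$ for some $e\in E_1$. In the second case $\delta_e'\gtrsim\eta S$, because $\delta_e'\geq0$ and $\delta_e=o(S)$. In particular $\delta_e'>Z$, so Lemma~\ref{lem:sizes} and \eqref{eq:box} give $W_e(\delta_e',z)\gtrsim\eta^\gamma\Pi$. Since $W=o(\Pi)$, part (a) then gives $\beta_e\gtrsim\eta^\gamma\Pi$. In both cases the right side of \eqref{eq:final} is at most $y(v)-\kappa$, for a constant $\kappa>0$. Lemma~\ref{lem:global} now shows that
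\[
f(h+v)\leq f(h)e^{y(v)}\qquad\text{for all integer }v\in\mathcal K .
\]

It remains to treat $v\notin\mathcal K$. For each $e\in E_1$ with $\delta_e'<0$, lower $v_e$ until $\delta_e'=0$. This does not affect the other numbers $\delta_a'$ with $a\in E_1$. It does not change $f(h+v)$, because by \eqref{eq:opposite} the inequality of $e$ remains redundant. It lowers $y(v)$, because $y$ has a positive coefficient on $v_e$. The new point is in $\mathcal K$, so the bound holds at $v$ too. Thus $f$ is supported at $h$.
\end{proof}

\section{Magic squares, and an example with three rows}

When the mean has equal row and column sums, no largeness is needed. If all the totals are equal, the next statement follows from the monotonicity of $T$ in the dominance order \cite[(2.4)]{Bar}. The point is that the totals may vary.

\begin{theorem}\label{thm:magic}
Let $m=n$ and $t\geq0$. Then $T$ is supported at $R=C=(t,\ldots,t)$.
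\end{theorem}

\begin{proof}
Let $H(r)$ be the number of $n\times n$ tables with all margins equal to $r$. Let $\Sc_r$ be the $r$th elementary symmetric function of the eigenvalues of a Haar unitary matrix. Diaconis and Gamburd \cite{DG} proved that
\[
T(R',C')=\mathbb E\prod_i\Sc_{R_i'}\prod_j\overline{\Sc_{C_j'}}
\]
whenever the size of the matrix is at least the total $N'$ of the margins. In particular $H(r)=\mathbb E|\Sc_r|^{2n}$ for a large enough matrix. H\"older's inequality with $2n$ factors gives
\[
T(R',C')\leq\prod_iH(R_i')^{1/2n}\prod_jH(C_j')^{1/2n}.
\]
The positive sequence $H(r)$ satisfies $H(r)^2\geq H(r-1)H(r+1)$, by \cite[Theorem 1.4]{LY}. So there is an $a$ with $H(r)\leq H(t)e^{a(r-t)}$ for all $r\geq0$. Hence $T(R',C')\leq H(t)e^{a(N'-nt)/n}$.
\end{proof}

We end with an example of a weak cell. Take $3\times3$ tables with $R_2=R_3=r$, with $C_2,C_3\geq2r$, and with $C_1=2r-\delta$, where $1\leq\delta\leq r$. The last two rows can be filled freely, subject only to $X_{11}\geq0$. This inequality fails exactly when the four entries opposite to $(1,1)$ have total at most $\delta-1$. So
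\[
T(R,C)=\binom{r+2}{2}^2-\binom{\delta+3}{4}.
\]
For fixed $\delta$ and $r\to\infty$, the first term is $f_0$ and the second is the corner count $W_{(1,1)}$, with $\gamma=4$.

\begin{remark}
In this example the second difference of $\log T$ in $\delta$ is asymptotic to $-\binom{\delta+2}{2}\big/\binom{r+2}{2}^2$, which has order $r^{-4}$. Replacing $T$ by the volume of the polytope makes a relative error of order $r^{-1}$. This is why the corner has to be counted separately, even though all the margins are large.
\end{remark}

\end{document}
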